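\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\mm}{\mathbf m}
\newcommand{\pl}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\vp}{\varphi}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\im}{\operatorname{Im}}

\title{Half-quantum vortices in superconducting double layers are anyons with an arbitrary statistical angle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that a film made of two equal charged condensates has vortices whose adiabatic exchange phase can take any value. The model is invariant under time reversal and contains neither a Chern-Simons term nor normal carriers. For any number of condensates we derive the Berry phase of a dilute braid, including the deformation of the cores, which contributes at the same order as the statistics. For the double layer we construct exact stable multivortex solutions held by gates. Their Berry phase is an area term plus a topological term, with an error $O(R^{-1}\ln^9R)$ at separation $R$. The exchange angle is $2\pi^2N[\ln\kappa+O(1)]$, where $N$ is the number of pairs per squared core length and $\kappa$ is the ratio of the magnetic screening length to the core length. The results hold both in $2+1$ dimensions and for a film in 3-space.
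\end{abstract}

A vortex carried round a loop acquires a Berry phase which counts the enclosed condensate \cite{hw}. A second vortex inside the loop should therefore be felt through the mass missing from its core. In a helium film this mass defect diverges and no statistics can be defined \cite{hw}. Dziarmaga \cite{dz} observed that in a superconductor the defect is finite, and that it need not vanish if normal carriers fill the core. From a product Ansatz he concluded that the vortices are anyons. It has since been understood that the topological order of a gapped superconductor allows only discrete statistical angles \cite{hos}. The non-universal part of the phase found in chiral superconductors is indeed screened at large distances \cite{ags}. Other constructions of anyonic vortices rely on a Hall or magnetoelectric response \cite{hall}. The closest earlier result is due to Dasgupta, Zhang, Bah and Tchernyshyov \cite{dzbt}. They mapped the vortex of an easy-plane ferromagnet onto a charge-flux composite \cite{wil} and inferred an exchange angle of $2\pi$ times the winding number times the core spin. They did not treat the deformation of the cores, and left the existence of anyons open.

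Here we let a second condensate fill the core. Vortices with fractional flux are known to exist in such systems \cite{bab}, and their currents are known to unbalance the two densities \cite{vl}. We first prove that for equal condensates the imbalance has a finite, nonzero integral, although the medium is gapless. We then compute the Berry phase. A product Ansatz is not sufficient for this, because each vortex is deformed by an amount $1/R$ and travels a distance $R$. The deformation turns out to drop out if positions are measured by the first moment of the vorticity, the guiding centre of Ref.~\cite{pt}. Finally we construct exact multivortex solutions and verify all the hypotheses of the calculation for them. As in Refs.~\cite{hw,dz}, statistics means the topological part of the adiabatic phase of the condensate wave-function.

\paragraph{Vortices in a double layer.}

Let $\psi=(\psi_1,\psi_2)$ describe two identical, closely spaced layers without tunnelling, and put $m=|\psi_2|^2-|\psi_1|^2$. Following \cite{dz} we impose local charge neutrality. In rescaled units the Lagrangian is
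\begin{equation}\label{lag}
\frac LN=\int d^2x\Big[i\psi^\dagger\pl_t\psi+A_0(1-\psi^\dagger\psi)-\frac12|(\nabla-iA)\psi|^2-\frac{m^2}8\Big]-E_{\rm mag}.
\end{equation}
The term $m^2/8$ is the charging energy of the double layer. It fixes the unit of length $\xi$, and $N$ is the number of pairs in an area $\xi^2$. In $2+1$ dimensions $E_{\rm mag}=\frac12\kappa^2\int B^2d^2x$, where $\kappa\xi$ is the penetration depth. For a film in 3-space $E_{\rm mag}=\frac14\kappa\int B^2d^3x$, where $\kappa\xi$ is the Pearl length \cite{pearl}. We treat both cases together. The energy of the induced electric field is quadratic in velocities and plays no role below.

Let $\vp=\arg\psi_1-\arg\psi_2$, $m=\cos\vt$ and $\mm=(\sin\vt\cos\vp,\sin\vt\sin\vp,m)$, as in \cite{bab}. Define
\[
\alpha=\im\psi^\dagger\nabla\psi,\qquad q=\curl\alpha=-\tfrac12\nabla m\times\nabla\vp,\qquad v=\alpha-A .
\]
Since $|(\nabla-iA)\psi|^2=\frac14|\nabla\mm|^2+v^2$, minimising over $A$ gives the static energy, in units of $N$,
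\begin{equation}\label{en}
E=\frac18\int(|\nabla\mm|^2+m^2)+\frac12\int q\,G*q,\qquad v=-\hat z\times\nabla G*q .
\end{equation}
The Fourier transform of $G$ is $(p^2+\kappa^{-2})^{-1}$ in the planar model and $(p^2+|p|/\kappa)^{-1}$ for the film. In a transverse gauge $A=W*\alpha$, where $W$ has the transform $(1+\kappa^2p^2)^{-1}$ or $(1+\kappa|p|)^{-1}$. It is a multiple of $K_0(r/\kappa)$ or a mixture of Poisson kernels, so in both cases it is a radially decreasing probability density. Its weight outside radius $r$ is $\beta_0=-2\pi rG'(r)$, which equals $(r/\kappa)K_1(r/\kappa)$ or $\int_0^\infty e^{-z/\kappa}r^2(r^2+z^2)^{-3/2}dz$. Hence
\begin{equation}\label{b0}
\max(0,1-r/\kappa)\le\beta_0\le\min(1,\kappa/r).
\end{equation}
For vortices at points $X_a$ we write $\ell(x)=1+\min_a|x-X_a|$. Splitting the convolution at half the distance to each centre, we obtain from (\ref{b0})
\begin{equation}\label{conv}
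|q|\le\ell^{-5/2}\ \Rightarrow\ |v|\le C\ell^{-2},\qquad |q|\le\ell^{-1}\ \Rightarrow\ |v|\le C\ell^{-1/2}.
\end{equation}
The static field equation, with an interlayer bias $U$ included for later use, is
\begin{equation}\label{fe}
\Delta\mm+|\nabla\mm|^2\mm-(m+U)(e_3-m\,\mm)+2\,\mm\times(v\cdot\nabla)\mm=0 .
\end{equation}
In terms of the angles it reads
\begin{equation}\label{ang}
\Delta\vt=\sin\vt\,(m|\nabla\vp|^2-m-U+2v\cdot\nabla\vp),\qquad \dv(\sin^2\!\vt\,\nabla\vp-2mv)=0 .
\end{equation}

Set $U=0$ and look for a vortex in the first layer, $\psi=(e^{i\theta}\sin\frac\vt2,\cos\frac\vt2)$ with $\vt=\vt(r)$. After a divergent constant is subtracted, its energy is
\[
\frac18\int\Big[\vt'^2+m^2+\frac{1_{r<1}-m^2}{r^2}\Big]+\frac12\int q\,G*q .
\]
The integrand and the last term are nonnegative, and the functional is weakly lower semicontinuous. It therefore has a minimiser among profiles with $0\le\vt\le\pi/2$. We fix one. Finiteness of its energy gives $\vt(0)=0$ and $m(\infty)=0$.

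Write $A=(1-\beta)\hat\theta/2r$, so that $v=(\beta-m)\hat\theta/2r$. Then
\[
\beta=\beta_0+Tm,\qquad Tm=r\hat\theta\cdot W*(m\hat\theta/r).
\]
The operator $T$ preserves positivity, because $W$ decreases with distance, and $T1=1-\beta_0$. Thus $\beta_0\le\beta\le1$. With $\beta$ frozen, the profile minimises the integral of $\vt'^2+m^2-2\beta m/r^2$. Reflecting a competitor back into $[0,\pi/2]$ does not raise this integral, so the constraint is inactive and
\begin{equation}\label{ode}
\Delta\vt=\sin\vt\,(\beta/r^2-m).
\end{equation}
Uniqueness for this equation gives $\vt>0$ for $r>0$. Near the origin it reads $(r\pl_r)^2\vt=\vt[1+O(r)+O(\vt^2)]$, so $\vt$ and $r\vt'$ are $O(r)$. Hence $\mm$ is a Lipschitz solution of (\ref{fe}) across the origin, and it is smooth by elliptic regularity.

We now estimate the tail, with constants independent of $\kappa$. Wherever $r\ge2$ and $m\ge\frac12$, Eq.~(\ref{ode}) gives $-\Delta\vt\ge\vt/8$. So $m$ has no local maximum there. Moreover $-(\sqrt r\,\vt)''\ge\sqrt r\,\vt/8$, and by Sturm comparison such an interval has length at most $\pi\sqrt8<9$. Therefore $m\le\frac12$ for $r\ge11$. In that region $y=\pi/2-\vt$ obeys
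\begin{equation}\label{tail}
-\Delta y+\frac{\sin2y}{2y}\,y=\frac{\beta\cos y}{r^2},\qquad \frac34\le\frac{\sin 2y}{2y}\le1 .
\end{equation}
Comparison with $C/r^2$ gives $y\le C/r^2$, and then also $|y'|\le C/r^2$. Thus $m\le\hat m=\min(1,C/r^2)$ and $\beta\le\beta_0+T\hat m=\hat m+2r\hat v$. Here $\hat v$ is generated by the vorticity $-\hat m'/2r\le C(1+r)^{-4}$, so (\ref{b0}) yields
\begin{equation}\label{bup}
\beta\le C(1+\kappa)/r .
\end{equation}
At fixed $\kappa$ a second comparison in (\ref{tail}) now gives $m=O(r^{-3})$. Interior estimates and (\ref{conv}), used in turn, show that every derivative of $m$ is $O(r^{-3})$, and that $v$ and all its derivatives are $O(r^{-2})$.

The mass missing from the first layer, and gained by the second, is therefore finite and positive. To evaluate it, integrate $m=\beta/r^2+\Delta y/\cos y$ over $r>11$. After an integration by parts the last term is bounded uniformly in $\kappa$. By (\ref{b0}) and (\ref{bup}), $\int_{11}^\infty\beta\,dr/r=\ln\kappa+O(1)$. We conclude that
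\begin{equation}\label{mu}
0<\mu\equiv\frac12\int m\,d^2x<\infty,\qquad \mu=\pi\ln\kappa+O(1)\quad(\kappa\to\infty).
\end{equation}
Exchange of the layers and complex conjugation produce three more vortices. Each of the four carries half a flux quantum.

\paragraph{Berry phase of deformed vortices.}

In this section the number of condensates is arbitrary. Let their bulk densities be $\bar\rho_j$. Vortex $a$ is a smooth field $\Psi_a$ with components $\bar\rho_j^{1/2}h_{aj}(r)e^{in_{aj}\theta}$, where $|h_{aj}-1|+|h_{aj}'|\le C(1+r)^{-3}$. Put
\[
\nu_{aj}=\bar\rho_j(h_{aj}^2-1),\qquad M_{aj}=-\int\nu_{aj}\,d^2x,\qquad \Gamma_a=2\pi\, n_a\cdot\bar\rho ,
\]
and suppose that $\Gamma_a\neq0$. A braid is a set of paths $X_a(s)$, $0\le s\le1$, which ends in a permutation of identical vortices and satisfies
\begin{equation}\label{braid}
R\le|X_a-X_b|\le CR,\qquad|\dot X_a|\le CR .
\end{equation}
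From now on constants may depend on the profiles and the number of vortices, but not on $R$. Let $\theta_a=\theta(x-X_a)$, and let $\Psi_j=\bar\rho_j^{1/2}\prod_ah_{aj}(|x-X_a|)e^{in_{aj}\theta_a}$ be the product Ansatz. We allow any closed loop of fields of the form
\begin{equation}\label{class}
\begin{gathered}
\psi_j=e^{i\omega_j}(\Psi_j+w_j),\qquad |w|+|\nabla w|+R^{-1}|\pl_sw|\le\eps\,\ell^{-2},\\
|\omega_j|+|\nabla\omega_j|+R^{-1}|\pl_s\omega_j|\le\eps\,(1+\ell/R)^{-1/2},
\end{gathered}
\end{equation}
with $w$ and the real $\omega_j$ periodic in $s$, and $R^{-1}\le\eps\le R^{-1/2}$. Here $w$ deforms the cores and $\omega_j$ is a long-range backflow.

Extend $\alpha=\im\psi^\dagger d\psi$ to a one-form in $(x,s)$. The Schr\"odinger term gives the Berry phase $N\gamma$, where
\[
\gamma[\psi]=-\int d^2x\int_0^1\alpha(\pl_s)\,ds .
\]
Let $\chi_a=\chi(|x-X_a|/R)$ be a smooth cutoff, with $\chi=1$ below $\frac14$ and $\chi=0$ above $\frac12$. The guiding centre of vortex $a$ is
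\begin{equation}\label{gc}
Y_a=X_a+Z_a,\qquad \Gamma_aZ_a=\int\chi_a\,(x-X_a)\curl\alpha\;d^2x .
\end{equation}
Let $S[Y]=\frac12\int Y\times dY$, and let $\Delta\theta_{ab}$ be the angle through which $X_a-X_b$ turns. We shall prove that
\begin{equation}\label{main}
\boxed{\ \gamma=-\sum_a\Gamma_aS[Y_a]+\sum_{a<b}(n_a\cdot M_b+n_b\cdot M_a)\,\Delta\theta_{ab}+O(\eps^2R\ln R).\ }
\end{equation}

We begin with the product Ansatz. Here $\alpha[\Psi]=\sum_{a,j}\rho_jn_{aj}d\theta_a$, with
\[
\rho_j=|\Psi_j|^2=\bar\rho_j+\sum_b\nu_{bj}+O(R^{-3}\ell^{-3}).
\]
Along a closed path $\oint d\theta_a$ is $2\pi$ times the winding number about $x$. The constant $\bar\rho_j$ therefore contributes $-\sum_a\Gamma_aS[X_a]$. Write $\nabla\theta_{ab}=(\nabla\theta)(X_a-X_b)$. By Newton's theorem for radial distributions, $\int\nu_{bj}\nabla\theta_a$ vanishes for $a=b$ and equals $[M_{bj}+O(R^{-1})]\nabla\theta_{ab}$ otherwise. Since $\pl_s\theta_a=-\dot X_a\cdot\nabla\theta_a$, we get
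\begin{equation}\label{prod}
\gamma[\Psi]=-\sum_a\Gamma_aS[X_a]+\sum_{a\ne b}n_a\cdot M_b\int\nabla\theta_{ab}\cdot dX_a+O(R^{-1}).
\end{equation}

The deformation enters through the identity
\[
\alpha[\psi]=\alpha[\Psi]+d\Big(\im\Psi^\dagger w+\sum_j\rho_j\omega_j\Big)+\sigma,\qquad\sigma=\sigma_1+\sigma_2,
\]
\[
\sigma_1=2\im w^\dagger d\Psi-\sum_j\omega_j\,d\rho_j,\qquad
\sigma_2=\im w^\dagger dw+\sum_j(|\psi_j|^2-\rho_j)\,d\omega_j .
\]
The spatial components obey $|\sigma_1|\le C\eps\ell^{-3}$ and $|\sigma_2|\le C\eps^2\ell^{-2}(1+\ell/R)^{-1/2}$. The bounds on the $s$-components are $R$ times larger. So $\sigma_2$ contributes $O(\eps^2R\ln R)$ to $\gamma$, and $(1-\sum_a\chi_a)\sigma_1$ contributes $O(\eps)$.

On the support of $\chi_a$ the comoving derivative $D=\pl_s+\dot X_a\cdot\nabla$ annihilates the factor belonging to vortex $a$. Thus $D\Psi=O(1)$ and $D\rho_j=O(R^{-2})$, which gives $\int\chi_a|\sigma_1(D)|=O(\eps\ln R)$. We may therefore replace $\pl_s$ by $-\dot X_a\cdot\nabla$. With $P_a$ the integral of the spatial part of $\chi_a\sigma$, we find
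\begin{equation}\label{def}
\gamma[\psi]=\gamma[\Psi]+\sum_a\int P_a\cdot dX_a+O(\eps^2R\ln R).
\end{equation}
The new term is of order $\eps R$, so it competes with the statistics.

Next we locate the guiding centres. On the support of $\chi_a$ the spatial part of $\alpha[\Psi]$ is
\[
\alpha[\Psi_a]+\sum_{b\ne a}(n_b\cdot\bar\rho)\nabla\theta_b+\tau,\qquad
\tau=\sum_{b\ne a}(n_b\cdot\nu_a)\nabla\theta_b+O(R^{-3}\ell^{-1}).
\]
The first term has a radial curl and the second has none. Only $\tau+\sigma$ contributes to (\ref{gc}). On integrating by parts, the terms containing $\nabla\chi_a$ are $O(\eps^2)$. The mean value property of the harmonic field $\nabla\theta_b$ then gives
\begin{equation}\label{shift}
\Gamma_aZ_a=\hat z\times\Big(P_a-\sum_{b\ne a}(n_b\cdot M_a)\nabla\theta_{ab}\Big)+O(\eps^2).
\end{equation}
In particular $Z_a=O(\eps)$.

We also need $\dot Z_a=O(\eps R)$. The closed two-form $\Omega=d\alpha[\psi]-d\alpha[\Psi_a]$ contains only first derivatives of the fields. By (\ref{class}), its spatial component has $L^1$ norm $O(\eps)$ on the support of $\chi_a$, and its mixed components have $L^1$ norm $O(\eps R)$. In (\ref{gc}) we may replace $\curl\alpha$ by $\Omega_{12}$. Differentiate in $s$, use $d\Omega=0$ to write $\pl_s\Omega_{12}$ as a divergence, and integrate by parts. The bound follows.

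Consequently $\int Z_a\times dZ_a=O(\eps^2R)$, and
\[
\sum_a\Gamma_a\big(S[Y_a]-S[X_a]\big)=\sum_a\Gamma_a\int Z_a\times dX_a+O(\eps^2R).
\]
Insert (\ref{shift}), use $(\hat z\times P)\times dX=-P\cdot dX$, and add (\ref{prod}) and (\ref{def}). The unknown $P_a$ cancel, and the coefficient of $\int\nabla\theta_{ab}\cdot dX_a$ becomes $n_a\cdot M_b+n_b\cdot M_a$. It is symmetric in $a$ and $b$, so the terms $(a,b)$ and $(b,a)$ combine into $\Delta\theta_{ab}$. This proves (\ref{main}).

\paragraph{Discussion.}

For a single condensate with $n_a=\pm1$ and a defect of $M_0$ pairs, the coefficient in (\ref{main}) is $(n_a+n_b)M_0$, in place of the $n_an_bM_0$ of Ref.~\cite{dz}. It is twice as large for two vortices. It changes sign for two antivortices, as time reversal requires, and it vanishes for a vortex-antivortex pair. For such a pair (\ref{prod}) alone is not even topological. The same coefficient follows in the model of \cite{dz}, with the $X_a$ as positions, if a normal charge $M_0$ travels with each core. Its coupling to the vector potential of the other vortices adds $M_0\sum_{a\ne b}n_b\int\nabla\theta_{ab}\cdot dX_a$ to (\ref{prod}). For identical vortices (\ref{main}) also agrees with the duality argument of \cite{dzbt}.

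If the compensating charge consists of whole electrons, $2M_0$ is an integer. The exchange phase $2\pi M_0$ is then a multiple of $\pi$, in agreement with \cite{hos}. The charge supplied by a second condensate is a mean value in a state of definite relative phase, and it obeys no such constraint.

The price is an unscreened counterflow, which normally brings back the divergence of \cite{hw}. Replace $m^2$ in (\ref{lag}) by $(m-\bar m)^2$, with $0<|\bar m|<1$. This amounts to setting $U=-\bar m$ in (\ref{ang}). For a radial vortex with $m\to\bar m=\cos\bar\vt$ and $rv\to0$, the deviation $y=\bar\vt-\vt$ satisfies
\[
-\Delta y+[\sin^2\bar\vt+o(1)]\,y=[\bar m\sin\bar\vt+o(1)]\,r^{-2}.
\]
Comparison with combinations of $r^{-2}$ and $r^{-3}$ gives $r^2(m-\bar m)\to\bar m$, so the defect diverges logarithmically. It is the symmetry between the layers that makes (\ref{mu}) finite.

\paragraph{Exact multivortex solutions.}

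It remains to show that actual solutions of the model have the form (\ref{class}). Half-quantum vortices exert forces of order $1/R$ on one another and must be held in place. We attach to each of them a gate with energy
\[
\frac g8\int\eta_a\,(m-m_a)^2 .
\]
Here $m_a$ is the isolated profile centred at $X_a$. The window $\eta_a=\eta(|x-X_a|)$ is smooth, positive in a disc $D_a$ of radius $r_0$, and zero outside. The gate is a local bias combined with a local change of capacitance. It gives $U=g\sum_a\eta_a(m-m_a)$ and leaves an isolated vortex unchanged. We prove the following statement.

\emph{For every $\kappa>0$ one can fix $r_0$ and $g$ so that, for large $R$, every arrangement of gates with $R\le|X_a-X_b|\le CR$ holds a static solution. Its second variation is positive apart from a constant shift of $\vp$. It depends in a $C^1$ way on the arrangement, and along any braid it has the form (\ref{class}) with $\eps=CR^{-1}\ln^4R$.}

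Let $\mm_0$ be the unit vector of the normalised product Ansatz, and let $q_0,v_0$ be its vorticity and velocity. On $D_a$ it is within $O(R^{-1})$ of the isolated vortex, up to a constant rotation about $e_3$. Outside the discs $\vp_0=\sum_a\pm\theta_a$ and $\operatorname{artanh}m_0=\sum_a\operatorname{artanh}m_a$.

Choose a metric on the sphere which is invariant under rotations about $e_3$ and equals $d\vt^2+d\vp^2$ in the band $|m|\le\frac12$. Take $r_0$ so large that $|m_0|<\frac14$ outside the discs. Using the exponential map of this metric, write $\mm=\exp_{\mm_0}\zeta$. Outside the discs this simply means $\vt=\vt_0+u$ and $\vp=\vp_0+\omega$. For displacements and forces we use the norms
\begin{align*}
\|\zeta\|&=\sup_{\rm discs}(|\zeta|+|\nabla\zeta|)+|\omega(\infty)|\\
&\quad+\sup_{\rm outside}\big[\ell^2(|u|+|\nabla u|)+\ell|\nabla\omega|+(1+\ell/R)^{1/2}|\omega-\omega(\infty)|\big],\\
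\|f\|_*&=\sup_{\rm discs}|f|+\sup_{\rm outside}\big[\ell^2|f_\vt|+\ell^3|f_\vp|\big].
\end{align*}

Each vortex solves (\ref{fe}) separately, so the residual force $f_0$ on $\mm_0$ consists of cross terms. For $a\ne b$ and $i,j\ge1$ we have
\[
(1+|x-X_a|)^{-i}(1+|x-X_b|)^{-j}\le CR^{-1}\ell^{1-i-j}.
\]
Hence $q_0-\sum_aq_a=O(R^{-1}\ell^{-3})$, and $v_0-\sum_av_a=O(R^{-1}\ell^{-2})$ by (\ref{conv}). The slowest cross term in the first of Eqs.~(\ref{ang}) is $v_a\cdot\nabla\theta_b=O(R^{-1}\ell^{-2})$. Since $\vp_0$ is harmonic, those in the second are $O(R^{-1}\ell^{-4})$. Derivatives of the profiles obey the same bounds as the profiles, so
\begin{equation}\label{res}
\|f_0\|_*+\|\pl_Xf_0\|_*\le C/R .
\end{equation}

We turn to the second variation of the energy, gates included, at $\zeta=0$. It is
\[
H(\zeta)=\int h(\zeta)+\int\delta q\,G*\delta q\ \ge\int h(\zeta).
\]
Here $h$ is the second variation of the local density $\frac18(|\nabla\mm|^2+m^2)+v_0\cdot\alpha$ plus the gate terms, with $v_0$ frozen. Outside the discs
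\[
4h=(|\nabla u|^2+u^2+|\nabla\omega|^2)\,[1+O(\ell^{-2})].
\]
We fix $r_0$ so that the bracket exceeds $\frac12$.

Now consider a disc containing an exact isolated vortex. Let $Q=\int_{D_a}h$ at $g=0$, and let $k=e_3\times\mm_0$. This form has three properties.
\begin{itemize}
\item[(i)] Its integrand is $\frac14|\nabla\zeta|^2+O(|\zeta||\nabla\zeta|+|\zeta|^2)$.
\item[(ii)] The field $k$ lies in its kernel. Indeed, the local density is invariant under rotations about $e_3$, the vortex is a critical point, and near $\pl D_a$ a rotation is a translation of $\zeta$.
\item[(iii)] If $\delta m=0$, so that $\zeta=\omega k$, then $Q(\zeta)\ge\frac14\int_{D_a}\sin^2\!\vt\,|\nabla\omega|^2$.
\end{itemize}
To see (iii) for smooth $\omega$, compute along the path $\vp+t\omega$, which gives equality. This path agrees with the exponential one near $\pl D_a$, and the difference inside does not matter at a critical point. A general $\zeta\in H^1$ is reached by truncating $|\zeta|$, cutting off near the centre, smoothing, and applying Fatou's lemma.

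Put $t_a=\int\eta_a\,\zeta\cdot k/\int\eta_a|k|^2$. For sufficiently large $g$ there is $c>0$ such that
\begin{equation}\label{disc}
Q(\zeta)+\frac g4\int\eta_a(\delta m)^2\ge c\,\|\zeta-t_ak\|^2_{H^1(D_a)}.
\end{equation}
Otherwise, by (ii), there would be fields of unit norm with $t_a=0$ for which the left side is at most $o(1)$ as $g\to\infty$. A weak limit would have $\delta m=0$, $t_a=0$ and $Q\le0$, so it would vanish by (iii). But then (i) and Rellich's theorem give $Q\to\frac14$, a contradiction. We fix such a $g$.

Return to the full configuration, impose $\sum_at_a=0$, and define
\[
[\zeta]^2=\int_{\rm outside}(|\nabla u|^2+u^2+|\nabla\omega|^2)+\sum_a\|\zeta-t_ak\|^2_{H^1(D_a)} .
\]
The averages of a function over two unit discs a distance $z$ apart differ by at most $C\ln^{1/2}(2+z)$ times the $L^2$ norm of its gradient. Apply this to $\omega$, interpolated to $t_a$ inside $D_a$. It gives
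\[
|t_a|\le C\ln^{1/2}\!R\;[\zeta],\qquad\Big|\int f\cdot\zeta\Big|\le C\ln^{1/2}\!R\;\|f\|_*[\zeta].
\]
The other vortices change (\ref{disc}) by $O(R^{-1})\|\zeta\|^2_{H^1(D_a)}=O(R^{-1}\ln R)[\zeta]^2$. For large $R$ we therefore have
\begin{equation}\label{coer}
H(\zeta)\ge c\,[\zeta]^2 .
\end{equation}

Let $\mathcal H$ be the operator of $H$, and let $\hat k=\sum_a\eta_ak/\int\eta_a|k|^2$. By (\ref{coer}) and the Lax-Milgram theorem, the problem
\begin{equation}\label{lin}
\mathcal H\zeta=f+\lambda\hat k,\qquad\sum_at_a=0
\end{equation}
has a unique solution $(\zeta,\lambda)$ with finite $[\zeta]$. Put $F=\|f\|_*\ln R$. Then $[\zeta]$ and $t_a$ are $O(F)$. So is $\|\delta v\|_{L^2}$, because $\delta\alpha=\frac12\mm_0\cdot(\zeta\times\nabla\mm_0)$ up to a gradient. Testing with $\hat k$ gives $\lambda=O(F)$.

Local $H^2$ estimates now bound $\nabla\zeta$ in $L^4$ on every unit disc. Outside the gates this refers to $\nabla u$ and $\nabla\omega$. It follows from (\ref{b0}) that $\delta v=O(F)$ pointwise. Local $W^{2,4}$ estimates then show that $\zeta,\nabla\zeta$ in the discs and $u,\nabla u,\nabla\omega$ outside are $O(F)$. The decay follows from the exterior equations
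\begin{align*}
|\delta q|&\le C\ell^{-1}(|u|+|\nabla u|)+C\ell^{-3}|\nabla\omega|,\\
|(1-\Delta)u|&\le C|f_\vt|+C\ell^{-2}(|u|+|\nabla u|+|\nabla\omega|)+C\ell^{-1}|\delta v|,\\
|\Delta\omega|&\le C|f_\vp|+C\ell^{-2}(|u|+|\nabla u|)+C\ell^{-3}(|\nabla\omega|+|\delta v|).
\end{align*}
The Green function of $1-\Delta$ and its gradient are integrable and decay exponentially, so they preserve power laws. The first two lines and (\ref{conv}) give $\delta v=O(F\ell^{-1/2})$ and $u,\nabla u=O(F\ell^{-3/2})$. A second pass gives $\delta q=O(F\ell^{-5/2})$ and $\delta v,u,\nabla u=O(F\ell^{-2})$.

The third line becomes $\Delta\omega=O(F\ell^{-3})$, and this holds on the whole plane once $\omega$ is cut off inside the discs. Because $\nabla\omega\in L^2$, the source has zero integral and $\omega-\omega(\infty)$ is its logarithmic potential. That potential is bounded by $CF(1+\ell/R)^{-1/2}\ln R$, and its gradient by $CF/\ell$. Altogether
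\begin{equation}\label{inv}
\|\zeta\|+|\lambda|\le C\ln^2\!R\;\|f\|_* .
\end{equation}

We can now solve the nonlinear problem. Pull the force back with the inverse differential of the exponential map. Equation (\ref{fe}) is semilinear, so it becomes
\[
f_0+\mathcal H\zeta+\mathcal N(\zeta)=0,
\]
where $\mathcal N$ contains no second derivatives. It consists of a linear term proportional to $f_0$ and of terms at least quadratic in $\zeta$. Outside the discs it involves $\omega$ only through $\nabla\omega$. By (\ref{ang}) and (\ref{conv}), its Lipschitz constant from $\|\cdot\|$ to $\|\cdot\|_*$ is $O(R^{-1}+\|\zeta\|)$. With (\ref{res}) and (\ref{inv}), the contraction principle gives a locally unique solution of
\[
f_0+\mathcal H\zeta+\mathcal N(\zeta)=\lambda\hat k,\qquad\sum_at_a=0,\qquad\|\zeta\|\le CR^{-1}\ln^2R .
\]
The multiplier vanishes. The scalar product of the left side of (\ref{fe}) with $e_3\times\mm$ is the divergence in (\ref{ang}), whose flux at infinity is zero. Integrating gives $\lambda[\int k\cdot\hat k+o(1)]=0$. The solution is therefore exact. The coefficients of $h$ at the solution differ from those at $\mm_0$ by $O(\|\zeta\|)$, so (\ref{coer}) persists and the solution is stable.

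To vary the positions, identify the tangent planes for neighbouring $X$ by parallel transport in the auxiliary metric. This leaves $(u,\omega)$ and the second-order part of the equation unchanged. The remaining terms and the constraint are $C^1$ in $X$, with derivative $O(R^{-1}+\|\zeta\|)$ by (\ref{res}). The implicit function theorem and (\ref{inv}) give
\[
\|\pl_X\zeta\|\le CR^{-1}\ln^4R .
\]
By uniqueness the solution returns to itself when identical gates are permuted.

Finally, let $\tilde\omega$ be $\omega$ smoothly cut off inside the discs. Rotating $\mm$ about $e_3$ by $-\tilde\omega$ gives a field with azimuth $\vp_0$ outside the discs. Let $\Psi+w$ be its unit spinor with positive overlap with $\Psi$, and set $\omega_1=-\omega_2=\frac12[\tilde\omega-\omega(\infty)]$. This represents the solution, rotated by the constant $-\omega(\infty)$, in the form (\ref{class}) with $\eps=CR^{-1}\ln^4R$. The statement is proved.

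\paragraph{Statistics of half-quantum vortices.}

In the double layer $\bar\rho=(\frac12,\frac12)$. The vortices $n=(\pm1,0)$ have $M=(\mu,-\mu)$, and the vortices $n=(0,\pm1)$ have $M=(-\mu,\mu)$. Label them by the sign of the flux, $\phi_a=n_{a1}+n_{a2}$, and by the circulation of the counterflow, $c_a=n_{a1}-n_{a2}$. When the gates are carried along any braid, Eq.~(\ref{main}) gives the Berry phase
\begin{equation}\label{fin}
N\gamma=-\pi N\sum_a\phi_aS[Y_a]+N\mu\sum_{a<b}c_ac_b(\phi_a+\phi_b)\,\Delta\theta_{ab}+O\Big(\frac{N\ln^9R}R\Big).
\end{equation}
Since $\psi^\dagger\psi=1$, both $\gamma$ and $Y_a$ are invariant under gauge transformations periodic in $s$. The first term is the Magnus phase. The second depends only on the topology of the braid and is independent of the gates. Thus identical half-quantum vortices are anyons, both in $2+1$ dimensions and in a thin film, with the exchange angle
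\begin{equation}\label{angle}
\Theta=\pm2\pi N\mu=\pm2\pi^2N\,[\ln\kappa+O(1)].
\end{equation}
By (\ref{mu}), $\mu$ is positive, and it does not depend on $N$. Every statistical angle therefore occurs.

The angle can also be isolated without locating the guiding centres. Carry a vortex $(1,0)$ once round a resting vortex $(1,0)$, and then along the same path round a resting vortex $(0,-1)$. The two targets produce the same counterflow, and their other gauge-invariant fields are $O(R^{-2})$ on the path. Any definition of position which differs from $Y_a$ by a function of the local counterflow gives the same area term in both runs. By (\ref{fin}) the two phases differ by $4\pi N\mu=2\Theta$, so no such redefinition can remove the effect.

These results concern the condensate wave-function in the model (\ref{lag}). Fluctuation corrections, dissipation and tunnelling between the layers are not included. The relative phase is gapless and a single vortex has logarithmically divergent energy. The vortices are thus not localised excitations of a gapped medium, for which the quantisation of \cite{hos} and the usual spin-statistics relation, raised as an objection in \cite{dzbt}, are established. For the same reason $\Theta$ is not protected against changes of the material parameters, but varies continuously with $N$.

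\begin{thebibliography}{99}
\bibitem{hw} F. D. M. Haldane and Y.-S. Wu, Phys. Rev. Lett. {\bf 55}, 2887 (1985).
\bibitem{dz} J. Dziarmaga, \emph{Vortices in superconducting films are anyons}, cond-mat/9504004; see also cond-mat/9508140.
\bibitem{hos} T. H. Hansson, V. Oganesyan and S. L. Sondhi, Ann. Phys. {\bf 313}, 497 (2004); A. Kitaev, Ann. Phys. {\bf 321}, 2 (2006).
\bibitem{ags} D. Ariad, E. Grosfeld and B. Seradjeh, arXiv:1407.2553.
\bibitem{hall} C. Weeks, G. Rosenberg, B. Seradjeh and M. Franz, cond-mat/0703001; A. Rahmani, R. A. Muniz and I. Martin, arXiv:1306.6080; F. S. Nogueira, Z. Nussinov and J. van den Brink, arXiv:1805.04359.
\bibitem{dzbt} S. Dasgupta, S. Zhang, I. Bah and O. Tchernyshyov, \emph{Quantum statistics of vortices from a dual theory of the XY ferromagnet}, arXiv:1909.05248.
\bibitem{wil} F. Wilczek, Phys. Rev. Lett. {\bf 49}, 957 (1982).
\bibitem{bab} E. Babaev, Phys. Rev. Lett. {\bf 89}, 067001 (2002); E. Babaev, L. D. Faddeev and A. J. Niemi, Phys. Rev. B {\bf 65}, 100512 (2002).
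\bibitem{vl} V. Vakaryuk and A. J. Leggett, arXiv:0905.2631.
\bibitem{pt} N. Papanicolaou and T. N. Tomaras, Nucl. Phys. B {\bf 360}, 425 (1991).
\bibitem{pearl} J. Pearl, Appl. Phys. Lett. {\bf 5}, 65 (1964).
\end{thebibliography}

\end{document}
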